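# Sharp moment conditions for explosion rates of continuous-state branching processes in a Lévy environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cardona-Tobón and Pardo found the decay rate of the non-explosion probability in a critical Lévy environment. They assumed a logarithmic moment condition and a power bound on the branching mechanism, and they left the supercritical regime open. We remove the power bound and weaken the moment condition. For environments attracted to a stable law, we find the necessary and sufficient moment condition. We also solve the supercritical regime under a Cramér condition, again with a necessary and sufficient moment condition. In the subcritical regime no moment condition is needed.

## 1. Introduction and results

Let $\mu$ be a measure on $(0,\infty)$ with $\int(1\wedge r)\mu(dr)<\infty$, and put $\phi(\lambda)=\int(1-e^{-\lambda r})\mu(dr)$. Let $Z$ be the continuous-state branching process in a Lévy environment with pure branching mechanism $-\phi$. Let $\xi$ be the associated Lévy process, as in [CP]. We use $Z$ only through [CP, Theorem 1.1]:
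$$\mathbb E_z\big[\exp(-\lambda Z_te^{-\xi_t})\mid\xi\big]=e^{-zv_t(0,\lambda)},\qquad \partial_sv_t(s,\lambda)=-e^{\xi_s}\phi\big(v_t(s,\lambda)e^{-\xi_s}\big),\quad v_t(t,\lambda)=\lambda.\tag{1}$$
As in [CP], we assume throughout that $\xi$ is not compound Poisson and that explosion is possible, that is,
$$\int_{0+}\frac{d\lambda}{\phi(\lambda)}<\infty.$$

Let $U,\widehat U$ be the renewal functions of the ascending and descending ladder heights of $\xi$. Let $\kappa,\widehat\kappa$ be the Laplace exponents of the corresponding ladder times. For a nondecreasing function $m\ge0$, consider the condition
$$\mathcal L(m):\qquad \int_{(0,1)} r\,m\big(\log\tfrac1r\big)\,\mu(dr)<\infty .$$

### Previous results

For a stable mechanism $\phi(\lambda)=c\lambda^{1+\beta}$, $\beta\in(-1,0)$, the problem reduces to exponential functionals of $\xi$. Palau, Pardo and Smadi [PPS] obtained the rates in all three regimes under exponential moment assumptions; see also [LX, PS]. For general $\phi$, the best results I know are those of [CP].

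* **Critical regime** [CP, Theorem 1.4]. One has $\mathbb P_z(Z_t<\infty)\sim\mathfrak C(z)\kappa(1/t)$ with $\mathfrak C(z)>0$ under Spitzer's condition, $\mathcal L(U\widehat U)$, and a global comparison of $\phi$ with a stable mechanism. This comparison, condition (C) there, is stated as an upper bound on $\phi$ and used as a lower bound. We need neither bound.
* **Subcritical regime** [CP, Theorem 1.3]. The probability of never exploding is positive under an integral condition, which is $\mathcal L(x)$ when $\xi$ has finite mean.
* **Supercritical regime.** This is left open.

### New results

**Theorem 1 (critical regime).** *Assume Spitzer's condition $t^{-1}\int_0^tP(\xi_s\ge0)\,ds\to\rho\in(0,1)$.*

*(a) With no further assumption, the limit*
$$\mathfrak C(z)=\lim_{t\to\infty}\frac{\mathbb P_z(Z_t<\infty)}{\kappa(1/t)}$$
*exists and is finite. It is either positive for all $z>0$ or zero for all $z>0$.*

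*(b) If $\mathcal L(\widehat U)$ holds, then $\mathfrak C>0$. In particular, $\mathcal L(x)$ always suffices.*

*(c) Suppose that, for an increasing function $a>0$, $\xi_t/a(t)$ converges in law to a nondegenerate strictly $\alpha$-stable variable, $0<\alpha\le2$. Put*
$$m_a(x)=\int_1^\infty \mathbf 1_{\{a(t)\le x\}}\frac{dt}{a(t)}.$$
*Then $\mathfrak C>0$ if and only if $\mathcal L(m_a)$ holds.*

For $a(t)=t^{1/\alpha}$, the criterion in (c) is as follows.

| Index | $\mathfrak C>0$ if and only if |
|---|---|
| $1<\alpha\le2$ | $\int_{0+}r\log^{\alpha-1}(1/r)\,\mu(dr)<\infty$ |
| $\alpha=1$ | $\int_{0+}r\log\log(1/r)\,\mu(dr)<\infty$ |
| $\alpha<1$ | always |

**Theorem 2 (supercritical regime).** *Let $\Psi(\theta)=\log Ee^{-\theta\xi_1}$. Suppose that $\Psi$ is finite near some $\gamma>0$ with $\Psi'(\gamma)=0$, and that $|Ee^{i\theta\xi_1}|<1$ for all $\theta\neq0$. Then*
$$\mathfrak D(z)=\lim_{t\to\infty}t^{3/2}e^{-t\Psi(\gamma)}\,\mathbb P_z(Z_t<\infty)$$
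*exists and is finite for every $z>0$. It is positive if and only if $\int_{0+}r\log^2(1/r)\,\mu(dr)<\infty$.*

**Theorem 3 (subcritical regime).** *For $z>0$, $\lim_{t\to\infty}\mathbb P_z(Z_t<\infty)>0$ if and only if $\xi$ drifts to $-\infty$.*

For example, let $\mu$ have density $r^{-2}\log^{-p}(1/r)$ near $0$, with $p>1$, and density $r^{-2}\log r$ near $\infty$. Neither form of (C) holds. Let $\xi$ be a Brownian motion with negative, zero or positive drift. The rate known from the stable case then holds exactly when $p>1$, $p>2$ or $p>3$, respectively.

Section 6 gives the corresponding sharp results for extinction. We do not identify the smaller rate when $\mathfrak C$ or $\mathfrak D$ vanishes, and we do not treat supercritical environments without the Cramér condition.

Splitting according to the supremum of the environment, and conditioning on it, follows [AGKV, BPS, CP]. The separate treatment of both ends of the path in Section 5 follows [H, ABKV]. The test in Theorem 1(c) is analogous to tests for deterministic moving boundaries [DSW], but our boundary depends on the path.

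## 2. A pathwise reduction

Write
$$\eta=-\xi,\qquad M_t=\sup_{s\le t}\xi_s,\qquad \widehat M_t=\sup_{s\le t}\eta_s,\qquad \tau_x=\inf\{t:\xi_t>x\}.$$
Let $(\mathcal F_t)$ be the filtration of $\xi$. The constants $c,C>0$ may change from line to line.

Put $\Phi(x)=e^{-x}\phi(e^x)$. Then
$$\Phi\text{ is smooth, positive and decreasing},\qquad \Phi(+\infty)=0,\qquad\int_{-\infty}^0\frac{dx}{\Phi(x)}<\infty.\tag{2}$$

**Lemma 1.** *Let $m\not\equiv0$ be the distribution function of a locally finite measure on $[0,\infty)$, with $m(2x)\le Cm(x)$ for large $x$. For any $b>0$ and $b'\in\mathbb R$, $\mathcal L(m)$ is equivalent to $\int\Phi(bx+b')\,m(dx)<\infty$.*

*Proof.* The integral equals $\int m((u-b')/b)\,|d\Phi(u)|$, so its finiteness does not depend on $b,b'$. Next, $\Phi(x)\asymp\int(r\wedge e^{-x})\mu(dr)$. The integral $\int(r\wedge e^{-x})m(dx)$ is bounded in $r$. For small $r$ it equals
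$$r\int_0^\infty e^{-u}m\big(u+\log\tfrac1r\big)du\asymp r\,m\big(\log\tfrac1r\big).\qquad\square$$

The lemma applies to $\widehat U$ by subadditivity, and to $m_a$ by regular variation of $a$.

For $w\in\mathbb R$, consider the equation
$$W_t=w+\eta_t-A_t,\qquad A_t=\int_0^t\Phi(W_s)\,ds.\tag{3}$$
It has a unique solution up to the time $\zeta=\zeta(w)\in(0,\infty]$ at which $A$ blows up. The process $W$ is strong Markov. Put $f(w,t)=P(\zeta(w)>t)$.

**Lemma 2 (comparison).** *Let $B\ge0$ be bounded and measurable on $[0,T]$. If $\int_0^t\Phi(w+\eta_s-B_s)\,ds\le B_t$ for all $t\le T$, then $\zeta(w)>T$ and $A\le B$ on $[0,T]$.*

*Proof.* The Picard iterates for $A$, started from $0$, increase and stay below $B$. Their limit solves (3). $\square$

In particular, $\zeta(w)$ is nondecreasing in $w$. By continuous dependence on $w$, the set $\{w:\zeta(w)>t\}$ is an open half-line $(D_t,\infty)$.

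The substitution $v_t(s,\lambda)=e^{w-A_s}$ identifies the positive solutions of the differential equation in (1) with the solutions of (3) on $[0,t]$. Hence $\lambda\mapsto\log v_t(0,\lambda)$ is an increasing bijection from $(0,\infty)$ onto $(D_t,\infty)$. Letting $\lambda\downarrow0$ in (1) gives
$$\mathbb P_z(Z_t<\infty)=E\exp(-ze^{D_t})=\int_0^\infty e^{-u}f\big(\log(u/z),t\big)\,du.\tag{4}$$

Choose $c_0\in\mathbb R$ with $\int_{-\infty}^{c_0}dx/\Phi(x)<1$. If $w+\widehat M_1\le c_0$, then $A'\ge\Phi(c_0-A)$ on $[0,1\wedge\zeta)$, which forces $\zeta\le1$. Therefore
$$f(w,t)\le E\big[f(w+\widehat M_1,t-1);\ w+\widehat M_1>c_0\big],\qquad t\ge1.\tag{5}$$
Also, $W_{\tau_x}\le w-x$ on $\{\tau_x<\zeta\}$, so
$$f(w,t)\le E f\big(w-x,(t-\tau_x)^+\big),\qquad x\ge0.\tag{6}$$

**Proof of Theorem 3.** If $\xi$ does not drift to $-\infty$, every $\tau_x$ is finite. By (6) and (5), $P(\zeta(w)=\infty)\le f(w-x,1)\to0$ as $x\to\infty$.

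If $\xi$ drifts to $-\infty$, then $\eta_t/t$ converges a.s. to a constant in $(0,\infty]$ [K, Theorem 7.2]. So $K=\sup_t(\delta t-\eta_t)$ is a.s. finite for some $\delta>0$. Choose $x$ with $\Phi(x)\le\delta$. Lemma 2 with $B_t=\delta t$ gives $\zeta(K+x)=\infty$, so $\sup_tD_t<\infty$ a.s. In both cases, (4) finishes the proof. $\square$

The next lemma replaces the comparison with a stable mechanism.

**Lemma 3.** *Let $q>0$ be nonincreasing and $V>0$ nondecreasing on $[0,\infty)$. Suppose that $q(t)\le Cq(t+1)$, $V(x+1)\le CV(x)$, $EV(\widehat M_1)<\infty$, and*
$$E\,q\big((t-\tau_x)^+\big)\le CV(x)q(t),\qquad x,t\ge0.\tag{7}$$
*Put $\varepsilon(w)=E[V((w+\widehat M_1)^+);\,w+\widehat M_1>c_0]$, so that $\varepsilon(-\infty)=0$. Then, for $w\in\mathbb R$, $t\ge1$ and $y\ge0$,*
$$f(w,t)\le C\min\{V(w^+),\varepsilon(w)\}\,q(t),\tag{8}$$
$$P(\zeta(w)>t,\ M_{t-1}>y)\le C\varepsilon(w-y)\,E[q(t-\tau_y);\tau_y\le t].\tag{9}$$

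*Proof.* For $L>0$, put $K_T=\sup_{t\le T}f(-L,t)/q(t)<\infty$. By (6) and (7),
$$f(x-L,t)\le CK_TV(x)q(t),\qquad x\ge0,\ t\le T.$$
Inserting this in (5) gives, for $1\le t\le T$,
$$f(-L,t)\le C\,E[V(\widehat M_1);\widehat M_1>L+c_0]\,K_T\,q(t),$$
with $C$ independent of $L$ and $T$. Fix $L$ so large that the coefficient of $K_Tq(t)$ is at most $1/2$. Then $K_T\le\max\{1/q(1),K_T/2\}$, so $K_T\le1/q(1)$ for every $T$.

Thus $f(w,t)\le CV(w^+)q(t)$ for all $t\ge0$. Another use of (5) gives the second bound in (8). The strong Markov property at $\tau_y$ gives (9). $\square$

## 3. Proof of Theorem 1(a) and (b)

### Fluctuation theory

The following facts hold whenever $\xi$ oscillates [B, Chapter VI]. Each has a dual version. Let $e_p$ be an independent exponential time of rate $p$.

The variables $M_{e_p}$ and $\eta_{e_p}+M_{e_p}$ are independent, and $\eta_t+M_t\overset d=\widehat M_t$. We have $\kappa(p)\widehat\kappa(p)=cp$. The function $U$, extended by $0$ on $(-\infty,0)$, satisfies $U(x+u)-U(x)\le U(u)$ for $u\ge0$. For $x\ge0$ and $F\ge0$,
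$$P(M_{e_p}\le x)/\kappa(p)\uparrow U(x)\quad\text{as }p\downarrow0,\tag{10}$$
$$E[U(x+\eta_t);M_t\le x]=U(x),\tag{11}$$
$$\int_0^\infty E[F(x+\eta_t);M_t\le x]\,dt=c\int_{[0,x]}U(du)\int_{[0,\infty)}\widehat U(du')\,F(x-u+u').\tag{12}$$

From (10) we get
$$P(M_t\le x)\le\frac1t\int_0^tP(M_s\le x)\,ds\le e\,\kappa(1/t)U(x).\tag{13}$$
By (11) at time $e_p$ and independence, $U(1)\ge P(M_{e_p}\le1)\,EU(\widehat M_{e_p})$. With (10), this gives
$$EU(\widehat M_t)\le C/\kappa(1/t),\qquad t\ge1.\tag{14}$$

Let $R=y+\eta$, where $U(y)>0$. The law $P^y$ of $R$ conditioned to stay nonnegative is the $h$-transform
$$E^y[G]=U(y)^{-1}E[G\,U(R_s);M_s\le y],\qquad G\ge0\ \ \mathcal F_s\text{-measurable}.$$
For such $G$, (13) gives
$$E[G;M_{s+t}\le y]\le e\,\kappa(1/t)U(y)E^y[G].\tag{15}$$
We also have
$$P^y(\inf_tR_t\ge u)=U(y-u)/U(y),\qquad u\ge0.\tag{16}$$
Indeed, by (11), $E[U(R_t);M_t\le y-u]$ differs from $U(y-u)$ by at most $U(u)P(M_t\le y)$, which tends to $0$.

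### Proof of (a)

Take $q(t)=\kappa(1/(1+t))$ and $V(x)=U(1+x)$. Under Spitzer's condition, $q$ is regularly varying of index $-\rho$. By (10) and Karamata's Tauberian theorem,
$$P(M_t\le x)/q(t)\to c_\rho U(x),\qquad c_\rho=1/\Gamma(1-\rho).\tag{17}$$
The left side of (7) is at most $q(t/2)+q(0)P(M_{t/2}\le x)$. So Lemma 3 applies, by (13) and (14).

Split $E[q(t-\tau_y);\tau_y\le t]$ at $\tau_y=t/2$ and $\tau_y=t-K$. By (13) and (17), the three parts are at most $q(t/2)$, $CV(y)q(K)q(t)$ and $o(q(t))$. Letting $t\to\infty$ and then $K\to\infty$ in (9), we obtain
$$\limsup_{t\to\infty}\frac{P(\zeta(w)>t,\,M_{t-1}>y)}{q(t)}\le C\varepsilon(w-y).\tag{18}$$

For fixed $s$, (13), (17) and dominated convergence give
$$P(\zeta>s,M_t\le y)/q(t)\to c_\rho U(y)P^y(\zeta>s).$$
For $\theta>1$ and large $t$, (15) gives
$$P(s<\zeta\le t,\,M_{\theta t}\le y)\le C_\theta\, q(t)U(y)P^y(s<\zeta<\infty).$$
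Hence every limit point of $P(\zeta>t,M_t\le y)/(U(y)q(t))$ lies between
$$\theta^{-\rho}c_\rho P^y(\zeta>s)-C_\theta P^y(s<\zeta<\infty)\quad\text{and}\quad c_\rho P^y(\zeta>s).$$
Let $s\to\infty$ and then $\theta\downarrow1$. Together with (18), this proves
$$h(w):=\lim_{t\to\infty}\frac{f(w,t)}{q(t)}=c_\rho\sup_{y>0}U(y)P^y(\zeta(w)=\infty).\tag{19}$$

By (4), (8) and dominated convergence,
$$\mathfrak C(z)=\int_0^\infty e^{-u}h(\log(u/z))\,du<\infty.$$
Since $h$ is nondecreasing, $\mathfrak C(z)>0$ if and only if $h\not\equiv0$. $\square$

### Proof of (b)

Work under $P^1$. For $K>0$, put
$$g_t=2\int_0^t\Phi(K+R_s/2)\,ds,\qquad J_t=\inf_{s\ge t}R_s.$$
If $R_t\ge g_t-1$ for all $t$, then Lemma 2 with $B=g/2$ gives $\zeta(K+2)=\infty$. By (19), it suffices to show that this event has positive probability for some $K$. We do not need $g_\infty<\infty$, and this is what saves the factor $U$.

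Suppose the event fails. Then $g-J$, which starts at or below $0$, exceeds $1$ at some time. Since $J$ is nondecreasing, the increments of $g-J$ are bounded above by those of the continuous function $g$. So $g$ increases by at least $1$ while $g-J$ crosses $(0,1]$:
$$\int_0^\infty\mathbf 1_{\{g_t-1\le J_t<g_t\}}\,dg_t\ge1.$$
By (16), the Markov property and subadditivity,
$$P^1(g_t-1\le J_t<g_t\mid\mathcal F_t)\le U(1)/U(R_t).$$
The probability of failure is therefore at most
$$2U(1)\int_0^\infty E^1\Big[\frac{\Phi(K+R_t/2)}{U(R_t)}\Big]dt\le2\int_0^\infty E[\Phi(K+R_t/2);M_t\le1]\,dt\le C\int\Phi(K+x/2)\,\widehat U(dx),$$
where the last step uses (12). By Lemma 1 and dominated convergence, this tends to $0$ as $K\to\infty$. The last assertion of (b) follows from $\widehat U(x)\le C(1+x)$. $\square$

## 4. Proof of Theorem 1(c)

The function $a$ is regularly varying of index $1/\alpha$. By Skorokhod's theorem, $(\eta_{tu}/a(t))_{u\ge0}$ converges in law to a strictly stable process $X$. Since $0<\rho<1$, the density $p_X$ of $X_1$ is bounded, continuous and positive.

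The local limit theorems of Gnedenko and Stone [BGT, §8.4] provide $d>0$ such that, along the integers,
$$\sup_x\big|a(n)P(\eta_n\in(x,x+d])-d\,p_X(x/a(n))\big|\to0.\tag{20}$$
In particular, for every interval $I$ and $t\ge1$,
$$P(\eta_t\in I)\le C(1+|I|)/a(t).\tag{21}$$
Both $P(M_t\le a(t))$ and $P(\widehat M_t\ge a(t))$ have positive limits, as do their duals. Hence (13) and (14) give
$$U(a(t))\asymp1/q(t),\qquad U(a(t))\widehat U(a(t))\le Ct,\qquad t\ge1.\tag{22}$$

### Sufficiency

Assume $\mathcal L(m_a)$. Let $R=1+\eta$ and $B_t=\int_0^t\Phi(R_s/2)\,ds$. We show that
$$P^1(R_t\ge2B_t\text{ for all large }t)=1.\tag{23}$$
Then $K=\sup_t(B_t-R_t/2)$ is finite, and Lemma 2 gives $\zeta(1+K)=\infty$. So $h\not\equiv0$ by (19).

Put $a_j=a(2^j)$ and $\beta_j=1+\sum_{i=0}^j2^i\Phi(a_i/2)$. Regular variation gives $\sum_{j\ge i}1/a_j\le C/a_i$. Hence, by Lemma 1,
$$\sum_j\frac{\beta_j}{a_j}\le C+C\int_1^\infty\frac{\Phi(a(t)/2)}{a(t)}\,dt<\infty.\tag{24}$$
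Fix $j$ and let $t=2^j$. The constants below do not depend on $j$.

*Step 1: occupation bounds.* Let $\nu$ be a measure on $[0,\infty)$ of total mass at most $Ct$, with $\nu[0,x]\le CU(x)\widehat U(x)$. By (22), $\nu[0,a_i]\le C2^i$. Splitting at $a_0,\dots,a_j$ gives
$$\int\Phi(x/2)\,\nu(dx)\le C\beta_j.\tag{25}$$
By (12), this applies to the mean occupation measure of $R$ on $[0,8t]$ under $P^1$. So
$$E^1B_{8t}\le C\beta_j.\tag{26}$$

Next define
$$I_1=\inf_{[4t,8t]}R,\qquad I_2=\inf_{[2t,8t]}R,\qquad Y_i=R_{8t}-I_i,\qquad H=\int_{2t}^{8t}\Phi\big((R_s-I_2)/2\big)\,ds.$$
The pair $(H,Y_2)$ depends only on the increments of $\eta$ after time $2t$, and $Y_1$ only on those after time $4t$. By (14), $EU(Y_i)\le C/q(t)$. Consider
$$\nu(dx)=E\Big[\big(1+q(t)U(Y_2)\big)\int_{2t}^{8t}\mathbf 1_{\{R_s-I_2\in dx\}}\,ds\Big].$$
Its mass is at most $Ct$. The event $\{R_s-I_2\le x\}$ is the intersection of the independent events
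$$\{R_s-\inf_{[2t,s]}R\le x\}\quad\text{and}\quad\{R_s-\inf_{[s,8t]}R\le x\}.$$
On it, $Y_2\le x+\eta_{8t}-\eta_s$. So (11) gives
$$\nu[0,x]\le\int_0^{6t}P(\widehat M_s\le x)\big[P(M_{6t-s}\le x)+q(t)U(x)\big]\,ds\le CU(x)\widehat U(x).$$
For the last inequality, split the integral at $3t$ and use (13), its dual, and $\kappa(p)\widehat\kappa(p)=cp$. Now (25) yields
$$E\big[(1+q(t)U(Y_2))(1+H)\big]\le C\beta_j.\tag{27}$$

*Step 2: the crossing probability.* Let $F=\{I_1\le2B_{8t}\le a_j\}$. On $F\cap\{M_{8t}\le1\}$ we have $0\le I_2\le I_1\le a_j$ and $B_{8t}\le B_{2t}+H$. Thus $I_1\le4B_{2t}$ or $I_2\le4H$. Also $U(R_{8t})\le U(a_j)+U(Y_i)$ for $i=1,2$. Hence
$$\begin{aligned}U(1)P^1(F)\le{}&E\big[U(a_j)+U(Y_1);\ M_{3t}\le1,\ 0\le I_1\le4B_{2t}\big]\\&+E\big[U(a_j)+U(Y_2);\ M_t\le1,\ 0\le I_2\le4H\big].\end{aligned}$$

In the first term, the increment $\eta_{4t}-\eta_{3t}$ enters only as a summand of $I_1$. Integrate it out using (21). By (15), (22) and (26), the term is at most
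$$\frac C{a_j}\,E[1+B_{2t};M_{3t}\le1]\;E[U(a_j)+U(Y_1)]\le\frac{C\beta_j}{a_j}.$$
In the second term, integrate out $\eta_{2t}-\eta_t$ in the same way. By (13), (22) and (27), the term is at most
$$\frac C{a_j}\,P(M_t\le1)\,E\big[(U(a_j)+U(Y_2))(1+H)\big]\le\frac{C\beta_j}{a_j}.$$

Finally, $P^1(2B_{8t}>a_j)\le C\beta_j/a_j$ by (26). So $P^1(\inf_{[4t,8t]}R\le2B_{8t})\le C\beta_j/a_j$. The Borel–Cantelli lemma and (24) give (23). $\square$

### Necessity

For $\alpha<1$, $m_a$ is bounded and $\mathcal L(m_a)$ is automatic. So let $\alpha\ge1$, and assume $h\not\equiv0$.

*Step 1: paths that stay above a barrier.* By (8), $h(-\infty)=0$. Choose $w$ and $L>|w|$ with $h(w)>2h(-L)$. Put $y=w+L$, $R=y+\eta$, and
$$B_t=\int_0^t\Phi(R_s)\,ds,\qquad \mathcal S_t=\{R_s\ge B_s\text{ for all }s\le t\}\subset\{M_t\le y\}.$$
Before time $\zeta$ we have $W\le R$. Hence $A\ge B$ and $W\le R-B-L$. The strong Markov property at the first passage of $W$ below $-L$ gives
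$$f(w,2t)\le P(\mathcal S_t)+f(-L,t).$$
Therefore $\liminf P(\mathcal S_t)/q(t)\ge2^{-\rho}h(w)-h(-L)>0$.

By (11), (22) and regular variation,
$$\limsup_{t\to\infty}\frac{P(M_t\le y,\,R_t>Ka(t))}{q(t)}\le\limsup_{t\to\infty}\frac{U(y)}{q(t)U(Ka(t))}\le CK^{-\alpha\rho}.$$
By (13) on $[0,t/2]$ and (21) on $[t/2,t]$,
$$\limsup_{t\to\infty}\frac{P(M_t\le y,\,R_t<a(t)/K)}{q(t)}\le \frac CK.$$
So we can fix $K>1$ such that, for large $t$,
$$P\big(\mathcal S_t,\ a(t)/K\le R_t\le Ka(t)\big)\ge c\,q(t).\tag{28}$$

*Step 2: two lower bounds.* There are $N,d_0>0$ such that, for large integers $s$ and intervals $I\subset[-2a(s),2a(s)]$ with $|I|\ge d_0$,
$$P\Big(\eta_s\in I,\ \sup_{u\le s}|\eta_u|\le Na(s)\Big)\ge c|I|/a(s).\tag{29}$$
Without the constraint on the supremum, this follows from (20). If $\eta_s\in I$ and the constraint fails, then $\eta$ oscillates by more than $(N-2)a(s)$ on one half of $[0,s]$. Apply (21) to the other half. This bounds the probability of that event by $\delta_N|I|/a(s)$, where $\delta_N\to0$ by tightness. This proves (29).

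Let $t=4^j$ and $s=4^{-n}t$. Here $n\ge1$ is fixed so that $Na(s)\le a(t)/K$ for large $j$. For large $j$, uniformly in $x\in[a(t)/K,Ka(t)]$,
$$P\big(|x-M_t|<a(s),\ \eta_t+M_t>a(t)\big)\ge c.\tag{30}$$
To see this, note that $X$ has unbounded variation. By a theorem of Simon [AD, Proposition 1.1], a Lévy process of unbounded variation stays uniformly close to $0$ on a bounded time interval with positive probability. Adding drifts and concatenating, we see that $X$ stays close to any given continuous piecewise linear path from $0$ with positive probability. Since $a(s)/a(t)\to4^{-n/\alpha}>0$, the functional limit theorem and compactness of $[1/K,K]$ give (30).

*Step 3: forcing a crossing.* Put $g_j=\min\{a(s),\,s\Phi(2Ka(t))\}$, and suppose that $g_j\ge d_0$. Impose three requirements.

1. On $[0,t]$, require the event in (28), and write $x=R_t$.
2. For the increments on $[t+s,2t+s]$, require the event in (30). Write $M'$ for the corresponding copy of $M_t$.
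3. For the increments on $[t,t+s]$, require the event in (29) with $I=(M'-x,\,M'-x+g_j)$.

Together these have probability at least $c\,q(t)g_j/a(s)$.

On this event, $0\le R\le2Ka(t)$ on $[t,t+s]$, so $B_{t+s}\ge g_j$. The infimum of $R$ on $[t+s,2t+s]$ lies in $(0,g_j)$. So $\mathcal S_{2t+s}$ fails, while $M_{2t+s}\le y$ and $R_{2t+s}\ge a(t)$. By the definition of $P^y$ and (22),
$$P^y(\mathcal S_{4^j}\setminus\mathcal S_{4^{j+1}})\ge c\,U(a(t))\,q(t)\,\frac{g_j}{a(s)}\ge\frac{c\,g_j}{a(4^{j-n})}.$$

The events on the left are disjoint, and $\sum_jd_0/a(4^{j-n})<\infty$. So $\sum_jg_j/a(4^{j-n})<\infty$, including the indices with $g_j<d_0$. It follows that
$$\sum_j\frac{4^j\,\Phi(2Ka(4^j))}{a(4^j)}<\infty.$$
Thus $\int\Phi(2Kx)\,m_a(dx)<\infty$, which is $\mathcal L(m_a)$ by Lemma 1. $\square$

## 5. Proof of Theorem 2

Now take
$$q(t)=e^{t\Psi(\gamma)}(1+t)^{-3/2},\qquad V(x)=(1+x)e^{\gamma x}.$$
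Define $dQ=e^{\gamma\eta_t-t\Psi(\gamma)}dP$ on $\mathcal F_t$. Under $Q$, $\eta$ is centred with finite variance. In this section $U,\widehat U,\kappa,\widehat\kappa$ and the conditioned law $Q^y$ refer to $Q$. We use the standard estimates $U(x)\asymp\widehat U(x)\asymp x$ for $x\ge1$, and $\kappa(p)\asymp\widehat\kappa(p)\asymp\sqrt p$ for $p\le1$.

We also use the following limit theorem of Hirano [H]; see also [KP, LX]. For $x>0$, as $t\to\infty$,
$$\frac{P(x+\eta_t\in du,\ M_t\le x)}{q(t)}\Longrightarrow c\,e^{\gamma x}U(x)\,e^{-\gamma u}\widehat U(u)\,du\tag{31}$$
weakly as finite measures on $[0,\infty)$. It is usually stated with $M_t<x$. This makes no difference, since $U$ is continuous on $(0,\infty)$.

### Step 1: upper bounds

For $x,k\ge0$,
$$Q\big(M_t\le x,\ x+\eta_t\in[k,k+1)\big)\le C(1+x)(1+k)(1+t)^{-3/2}.\tag{32}$$
This follows from the classical splitting of $[0,t]$ into thirds. On the first third, use (13). On the last third, the time-reversed path stays below $k+1$, so the dual of (13) applies. Given these two pieces, the middle increment must fall in a unit interval, which has probability at most $Ct^{-1/2}$.

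Put $G(x,t)=E_Q[e^{-\gamma(x+\eta_t)};M_t\le x]$. By (32), and by (12) with subadditivity,
$$G(x,t)\le C(1+x)(1+t)^{-3/2},\qquad \sup_{x\ge0}\int_0^\infty G(x,t)\,dt<\infty.\tag{33}$$
The first bound says that $P(M_t\le x)\le CV(x)q(t)$. Hence
$$Eq\big((t-\tau_x)^+\big)\le CV(x)\sum_{k=0}^{\lfloor t\rfloor}q(k)q(t-k)\le CV(x)q(t).$$

By Doob's inequality, $Ee^{\gamma'\widehat M_1}<\infty$ for some $\gamma'>\gamma$. So Lemma 3 applies, with $\varepsilon(w)\le Ce^{\gamma'w}$. For $t\ge1$ it gives
$$f(w,t)\le C(1+w^+)e^{\gamma w}q(t),\tag{34}$$
$$P(\zeta(w)>t,\ M_{t-1}>y)\le C_w(1+y)e^{-(\gamma'-\gamma)y}q(t).\tag{35}$$

Let $y>|w|$ and $R=y+\eta$, so that $W\le R$. Apply (34) at a fixed time $s$ and change measure. For $\Lambda\in\mathcal F_s$ this gives
$$\limsup_{t\to\infty}\frac{P(\zeta>t,M_s\le y,\Lambda)}{q(t)}\le C_wE_Q\big[(1+U(R_s))e^{-\gamma A_s};\ \zeta>s,\ M_s\le y,\ \Lambda\big].\tag{36}$$

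### Step 2: the limit is zero if $\mathcal L(x^2)$ fails

Put $B_s=\int_0^s\Phi(R_u)\,du$, so that $B_s\le A_s$ for $s<\zeta$. We claim that $B_\infty=\infty$, $Q^y$-a.s. The argument is that of Jeulin's lemma.

By optional stopping and (13), for $t\ge1$,
$$E_{Q^y}R_t\le C\big(1+E_QR_{t\wedge\tau_y}^2\big)\le C\big(1+E_Q[t\wedge\tau_y]\big)\le C\sqrt t.$$
Suppose that $Q^y(B_\infty\le n)=2\delta>0$ for some $n$. Choose $K$ with $Q^y(R_t>K\sqrt t)\le\delta$ for all $t\ge1$. Then
$$n\ge E_{Q^y}[B_\infty;B_\infty\le n]\ge\delta\int_1^\infty\Phi(K\sqrt t)\,dt.$$
The last integral is infinite by Lemma 1. This contradiction proves the claim.

The right side of (36), with $\Lambda$ the whole space, is at most
$$C_w\big(Q(M_s\le y)+U(y)E_{Q^y}e^{-\gamma B_s}\big),$$
which tends to $0$ as $s\to\infty$. With (35), this gives $f(w,t)=o(q(t))$. By (4), (34) and dominated convergence, $\mathfrak D\equiv0$.

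### Step 3: an occupation estimate and positivity

From now on assume $\mathcal L(x^2)$. By Lemma 1, $\sum_{k\ge0}(1+k)\Phi(k-b)<\infty$ for every $b$. For fixed $y>0$ and $b$, define
$$\Delta(s)=\sup_{T\ge2s}\frac1{q(T)}\int_s^{T-s}E[\Phi(R_u-b);M_T\le y]\,du.$$
We claim that
$$\Delta(0)<\infty\qquad\text{and}\qquad\Delta(s)\to0\ \text{ as }s\to\infty.\tag{37}$$

The integrand, divided by $q(T)$, equals
$$e^{\gamma y}(1+T)^{3/2}E_Q\big[\Phi(R_u-b)\,G(R_u,T-u);M_u\le y\big].$$
For $u\le T/2$, use the first bound in (33). For $u>T/2$, use (32) and the inequality $G(x,\cdot)\le e^\gamma G(k+1,\cdot)$ for $x\in[k,k+1)$. This gives
$$\Delta(s)\le C\int_s^\infty E_Q\big[(1+R_u)\Phi(R_u-b);M_u\le y\big]du+C\sum_{k\ge0}(1+k)\Phi(k-b)\int_s^\infty G(k+1,u)\,du.$$

The Green measure in (12), started from $y$, gives uniformly bounded mass to unit intervals. So the first term is finite at $s=0$. The second is finite at $s=0$ by (33). Dominated convergence proves (37).

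Take $y=1$ and $b=0$. By (31), (37) and Markov's inequality, there is $N$ such that
$$P\Big(M_t\le1,\ \int_0^t\Phi(R_u)\,du\le N\Big)\ge c\,q(t)$$
for large $t$. On this event, Lemma 2 with $B\equiv N$ gives $\zeta(1+N)>t$. Hence
$$\liminf_{t\to\infty}f(w,t)/q(t)>0\quad\text{for all large }w.\tag{38}$$

### Step 4: existence of the limit

Let $\underline h(w)$ and $\overline h(w)$ be the lower and upper limits of $f(w,t)/q(t)$. Fix $w\in\mathbb R$ and $\delta,N>0$. Choose $y>|w|$ with $P(R_s=0)=0$ for all integers $s\ge1$. This excludes only countably many $y$.

For an integer $s\ge1$ and $t>2s$, let $D'$ be the variable $D_s$ computed from the increments of $\eta$ after time $t-s$. With $A$ the solution of (3) started from $w$, define
$$\mathcal E_t=\{\zeta(w)>s,\ A_s\le N,\ M_{t-1}\le y,\ w+\eta_{t-s}-A_s>D'\}.$$

*The ratio $P(\mathcal E_t)/q(t)$ converges.* Condition on $\mathcal F_s$, on the event $\{\zeta>s,A_s\le N,M_s\le y\}$, and write $x=R_s>0$. The conditional probability of $\mathcal E_t$ is $E[\chi(x+\eta_{t-2s});M_{t-2s}\le x]$. Here, with the value of $A_s$ frozen,
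$$\chi(u)=P(M_{s-1}\le u,\ D_s<u+w-y-A_s).$$
The function $\chi$ is bounded and monotone, so (31) applies to it. The conditional probability is at most $CV(R_s)q(t-2s)$, and $EV(R_s^+)<\infty$. By dominated convergence, $P(\mathcal E_t)/q(t)$ tends to a limit $\ell$.

*Upper bound.* On $\{\zeta(w)>t\}$ we have $w+\eta_{t-s}-A_s\ge W_{t-s}>D'$. Use (35), and use (36) with $\Lambda=\{A_s>N\}$ together with (11). This gives
$$\overline h(w)\le\ell+C_w(1+y)e^{-(\gamma'-\gamma)y}+C_w(1+U(y))e^{-\gamma N}.$$

*Lower bound.* Put $b=y+N-w$. Suppose that $\mathcal E_t$ occurs and that $\int_s^{t-s}\Phi(R_u-b)\,du\le\delta$. Apply Lemma 2 on $[0,t-s]$, with starting point $w+\delta$ and $B_u=A_{u\wedge s}+\delta$. The solution from $w+\delta$ survives to time $t-s$, and its value then is at least $w+\eta_{t-s}-A_s>D'$. So $\zeta(w+\delta)>t$. Markov's inequality, with $T=t-1$ in the definition of $\Delta$, gives
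$$\ell\le\underline h(w+\delta)+C\delta^{-1}\Delta(s-1).$$

Combine the two bounds, and let $s\to\infty$, then $N\to\infty$, then $y\to\infty$. We get $\overline h(w)\le\underline h(w+\delta)$ for every $\delta>0$. Since $\underline h$ is monotone, $\overline h=\underline h$ outside a countable set. By (4), (34) and dominated convergence,
$$\mathfrak D(z)=\int_0^\infty e^{-u}\,\underline h(\log(u/z))\,du<\infty.$$
This is positive by (38). $\square$

## 6. The same results for extinction

Consider instead a process with finite mean, whose pure branching mechanism is
$$\psi_0(\lambda)=\varrho^2\lambda^2+\int(e^{-\lambda r}-1+\lambda r)\,\mu(dr),\qquad\int(r\wedge r^2)\,\mu(dr)<\infty.$$
The critical survival rate was obtained in [BPS] under an $r\log^2r$ moment and a stable lower bound on $\psi_0$. The weakly subcritical rate was obtained in [CP2] under regular variation and a stable lower bound.

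**Corollary 4.** *Assume Grey's condition $\int^\infty d\lambda/\psi_0(\lambda)<\infty$. Then Theorems 1 and 2 hold for $\mathbb P_z(Z_t>0)$ with the following changes:*

* *$\xi$ is replaced by $-\xi$ in all hypotheses and ladder quantities;*
* *$\mathcal L(m)$ is replaced by $\int_1^\infty r\,m(\log r)\,\mu(dr)<\infty$, so that the criterion in Theorem 2 becomes $\int_1^\infty r\log^2r\,\mu(dr)<\infty$;*
* *in Theorem 2, one assumes $\gamma<1$.*

*Proof.* Formula (1) holds with $\psi_0$ in place of $-\phi$ [HLX, Theorem 3.4]. The function $\Phi(x)=e^x\psi_0(e^{-x})$ satisfies (2), and $W_s=\xi_s-\log v_t(s,\lambda)$ solves (3) with $\eta=\xi$. Letting $\lambda\to\infty$ gives
$$\mathbb P_z(Z_t>0)=E\big[1-\exp(-ze^{-D_t})\big]=\int_0^\infty e^{-u}f(\log(z/u),t)\,du.$$
Moreover,
$$\Phi(x)\asymp\varrho^2e^{-x}+\int(r^{-1}\wedge e^{-x})\,r^2\mu(dr),$$
so the proof of Lemma 1 yields the new moment conditions.

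All other estimates on $f$ used only (2). Dominated convergence still applies, because $\int_0^\infty e^{-u}V(\log^+(z/u))\,du$ is finite in the critical case and when $\gamma<1$. $\square$
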